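\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=28mm]{geometry}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Fact}[Theorem]{Fact}
\newtheorem*{Main}{Main results}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Example}[Theorem]{Example}

\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\Eu}{Eu}
\newcommand{\cS}{\mathcal S}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cE}{\mathcal E}
\newcommand{\cO}{\mathcal O}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\NN}{\mathbb Z_{\ge0}}
\newcommand{\be}{\mathbf e}
\newcommand{\bq}{\mathbf q}

\title[$I$-functions in Grassmannians by a single argument]
{$I$-functions of Calabi--Yau 3-folds in Grassmannians by a single argument}
\author{Claude}
\date{Autonomous unpublished manuscript}

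\begin{document}

\begin{abstract}
We prove one hypergeometric formula for the $I$-functions of all 22 families
of Calabi--Yau 3-folds of Picard number one considered by Inoue, Ito and
Miura, and a closed formula for their Picard--Fuchs operators.
\end{abstract}

\maketitle

\section{Introduction}

Let $X=G(k,n)$ be a Grassmannian, with tautological subbundle $\cS$ and
quotient bundle $\cQ$. Inoue, Ito and Miura \cite{IIM2} classified the
Calabi--Yau 3-folds $Y\subset X$ cut out by a general section of a globally
generated, completely reducible homogeneous bundle $\cE$. Those of Picard
number one form the 22 families of Table~\ref{list}. Their $I$-functions and
Picard--Fuchs operators are the subject of \cite{IIM}.

\begin{table}[ht]
\small
\renewcommand{\arraystretch}{1.15}
\begin{tabular}{|l|l|}
\hline
$X$ & No.: $\cE$\\ \hline\hline
$G(2,4)$ & 1: $\cO(4)$\\ \hline
$G(2,5)$ & 2: $\cO(1)\oplus\cO(2)^{2}$;\quad 3: $\cO(1)^{2}\oplus\cO(3)$;\quad
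 4: $\cS^*(1)\oplus\cO(2)$;\quad 5: $(\wedge^2\cQ)(1)$\\ \hline
$G(2,6)$ & 6: $\cO(1)^4\oplus\cO(2)$;\quad 7: $\cS^*(1)\oplus\cO(1)^3$;\quad
 10: $\cQ(1)\oplus\cO(1)$\\ \hline
$G(2,7)$ & 12: $\cO(1)^7$;\quad 13: $\Sym^2\cS^*\oplus\cO(1)^4$;\\
 & 15: $\wedge^4\cQ\oplus\cO(1)\oplus\cO(2)$;\quad
 16: $\cS^*(1)\oplus\wedge^4\cQ$\\ \hline
$G(2,8)$ & 17: $\wedge^5\cQ\oplus\cO(1)^3$;\quad
 18: $\Sym^2\cS^*\oplus\wedge^5\cQ$\\ \hline
$G(3,6)$ & 19: $\cO(1)^6$;\quad 20: $\wedge^2\cS^*\oplus\cO(1)^2\oplus\cO(2)$;\quad
 21: $\cS^*(1)\oplus\wedge^2\cS^*$\\ \hline
$G(3,7)$ & 22: $\Sym^2\cS^*\oplus\cO(1)^3$;\quad
 23: $(\wedge^2\cS^*)^2\oplus\cO(1)^3$;\\
 & 24: $(\wedge^3\cQ)^2\oplus\cO(1)$;\quad
 25: $\wedge^2\cS^*\oplus\wedge^3\cQ\oplus\cO(1)^2$\\ \hline
$G(3,8)$ & 28: $(\wedge^2\cS^*)^4$\\ \hline
\end{tabular}
\vspace{2mm}
\caption{The families, numbered as in \cite{IIM}. Exponents denote direct sums.}
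\label{list}
\end{table}

The existing proof has several strands. In \cite{IIM}, nineteen families are
obtained from the abelian/nonabelian correspondence \cite{CFKS}, and No.~16 by
a deformation. No.~25 needs ten Gromov--Witten invariants computed by
localization, the WDVV equations and the quantum Lefschetz theorem. No.~18 is
moved to the variety of determinantal nets of conics, and the result there is
conditional. Webb \cite{Web} later removed the condition, using quasimap
spaces and the wall-crossing theorem of \cite{CFK}.

Here all the families are treated on the Grassmannian itself, with none of
these tools. The idea is to regard the Chern roots $x$ of $\cS^*$ and $y$ of
$\cQ$ as independent summation variables. The Pl\"ucker class can then be
written as $\sum x_i$ or as $\sum y_j$, and we choose between the two
\emph{separately in each Chern root of $\cE$}. A suitable choice makes the
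hypergeometric series homogeneous of degree zero, even for Nos.~18 and 25.
To identify it with the $J$-function, the only stable maps whose contribution
must be evaluated are the multiple covers of one line.

\begin{Main}
For every $Y$ in Table~\ref{list}, including No.~$18$, the explicit series
\eqref{IY} is an $I$-function of $Y$. Up to a factor, exactly one operator of
order four annihilates it. This operator has rational coefficients and is
given by \eqref{PF}.
\end{Main}

For the 21 families other than No.~18 we recover the $I$-functions of
\cite{IIM}, after an explicit M\"obius substitution in the case of No.~25. For
No.~18 our series replaces the conjectural one of \cite{IIM}, and
\eqref{PF} gives the operator of that series as well. The operators are
determined by a finite formula proved to all orders, rather than by fitting
series coefficients. We carry the computation through to integer coefficients
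only for No.~4. The other numerical expressions in \cite[Appendix~A]{IIM} are
neither used nor rechecked.

The method owes much to earlier work. The polynomiality condition and its
proof by residues are due to Givental \cite{Giv}; for Grassmannians this
residue calculation appears in \cite{UY,KOUY}. Lemma~\ref{unique} is a form of
the uniqueness theorem for linked Euler data of Lian, Liu and Yau \cite{LLY}.
With one block of variables our series is that of Bertram, Ciocan-Fontanine
and Kim \cite{BCFK}, who also study flag manifolds as zero loci in products of
Grassmannians. The use of the Euler class in Section~\ref{qde} is modelled on
the toric case \cite{MM}, and related expressions for Picard--Fuchs operators
through correlators are given in \cite{GJN}. The weight lists for Nos.~18 and
25 and the finite formula for the operators appear to be new.

Section~\ref{prel} states the two general facts that we need besides torus
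localization \cite{Kon}. Section~\ref{link} determines the $I$-functions and
Section~\ref{qde} the operators. Section~\ref{nets} returns to the conjectural
series for No.~18.

\section{Preliminaries}\label{prel}

Throughout, $\cE$ is a direct sum of Schur functors of positive degree of
$\cS^*$ and of $\cQ$. Degrees of curves are measured by the Pl\"ucker class
$H$, and $\Eu$ denotes the Euler class.

\subsection{$J$-functions and $I$-functions}
Let $\cE'_d$ be the bundle on $\overline M_{0,1}(X,d)$ with fibre
$H^0(C,f^*\cE(-s))$ at $(C,s,f)$. The corresponding $H^1$ vanishes because
$\cE$ is globally generated. Put
\[
 J^{\cE}(Q,z)=1+\sum_{d\ge1}Q^d\,\ev_*\frac{\Eu(\cE'_d)}{z(z-\psi)} .
\]
Define $J_Y$ in the same way, using the virtual class of
$\overline M_{0,1}(Y,d)$ and no Euler class. The small $J$-function of $Y$ is
$ze^{\tau H/z}J_Y(e^\tau,z)$.

\begin{Fact}[\cite{KKP}]
If $\iota\colon Y\hookrightarrow X$ is the zero locus of a general section of
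$\cE$, then $\iota_*J_Y=\Eu(\cE)\,J^{\cE}$.
\end{Fact}

For $Y$ in Table~\ref{list} we have $H^{\rm even}(Y,\QQ)=\QQ[H]/(H^4)$, and
$\iota_*$ is injective on this ring. Hence $J_Y=J^{\cE}|_Y$. As in \cite{IIM},
an \emph{$I$-function} of $Y$ is a series
\[
 I_Y(t,z)=I_0(t)z+I_1(t)H+I_2(t)H^2z^{-1}+I_3(t)H^3z^{-2}
\]
such that $I_Y/I_0$ is the small $J$-function at $\tau=I_1/I_0$.

\subsection{Equivariant settings}
Let $T$ be the diagonal torus of $SL_n$, and $K$ the fraction field of
$H_T^*(\mathrm{pt})=\QQ[\lambda_1,\dots,\lambda_n]/(\sum\lambda_l)$. The fixed
points of $X$ are the $k$-subsets $p\subset\{1,\dots,n\}$. At $p$ the weights
of $\cS^*$ are $\lambda_\alpha$ $(\alpha\in p)$, and those of $\cQ$ are
$-\lambda_\beta$ $(\beta\notin p)$. Both lists have sum $H_p$, and the $H_p$
are pairwise distinct. No weight of $\cE$ is zero, so the twisted pairing is
\[
 (\phi,\chi)=\int_X\phi\,\chi\Eu(\cE)=\sum_p\omega_p\phi_p\chi_p,
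 \qquad \omega_p=\frac{\Eu(\cE)_p}{\Eu(TX)_p}\ne0 .
\]
The next fact is the quantum differential equation together with the
unitarity of its fundamental solution.

\begin{Fact}[{\cite[\S\S4--6]{Giv}, \cite{CG}}]\label{S}
Let $H*$ be the equivariant $\cE$-twisted small quantum multiplication by $H$,
a power series in $Q$ independent of $z$. There is an endomorphism $S(z)$ of
$H_T^*(X)\otimes K$, with entries in $K[\![z^{-1}]\!][\![Q]\!]$, such that
\[
 S(z)1=J^{\cE},\quad
 (H+zQ\partial_Q)\circ S(z)=S(z)\circ({H*}+zQ\partial_Q),\quad
 (S(z)\phi,S(-z)\chi)=(\phi,\chi).
\]
\end{Fact}

\section{$I$-functions via linking}\label{link}

\subsection{The hypergeometric series}
Let $x=(x_1,\dots,x_k)$ and $y=(y_1,\dots,y_{n-k})$ stand for the Chern roots
of $\cS^*$ and $\cQ$. We use variables $u=(u_1,\dots,u_r)$ in $\nu$ blocks.
Either $u=(x,y)$ and $\nu=2$, or $u=x$ and $\nu=1$; the latter is allowed when
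$\cE$ involves only $\cS^*$. Write $|\cdot|$ for the sum of the entries of a
vector, $\be_i$ for the unit vectors, and $\Delta(u)$ for the product of the
Vandermonde determinants of the blocks. The words \emph{symmetric} and
\emph{antisymmetric} refer to permutations within blocks.

\begin{Definition}
A \emph{weight list} for $\cE$ is a symmetric multiset $W$ of linear forms in
$u$, with coefficients in $\NN$, of the following kind.
\begin{itemize}
\item If $\nu=1$, then $W$ is the list of Chern roots of $\cE$. We put
$W^+=W$.
\item If $\nu=2$, then $W$ is obtained from that list by adding to each member
some integer multiple of $|y|-|x|$. We put $W^+=W\sqcup\{x_i+y_j\}_{i,j}$.
\end{itemize}
Let $\kappa_i=n-\sum_{w\in W^+}w(\be_i)$. We call $W$ \emph{semipositive} if
all $\kappa_i\ge0$, and \emph{balanced} if all $\kappa_i=0$.
\end{Definition}

Put $[w]_m=(w+z)(w+2z)\cdots(w+mz)$. Let $\Lambda_i(v)$ be
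$\prod_l(v-\lambda_l)$ if $u_i$ belongs to $x$, and $\prod_l(v+\lambda_l)$ if
it belongs to $y$. For $a=(a_x,a_y)\in\NN^r$ put
\[
 \bq^a=\bigl((-1)^{k-1}q_1\bigr)^{|a_x|}\bigl((-1)^{n-k-1}q_2\bigr)^{|a_y|},
\]
omitting $a_y$ and $q_2$ when $\nu=1$. Define
\begin{equation}\label{Z}
 Z^W=\sum_{a\in\NN^r}\bq^a\,\frac{\Delta(u+az)}{\Delta(u)}\,
 \frac{\prod_{w\in W^+}[w(u)]_{w(a)}}
      {\prod_{i=1}^r\prod_{m=1}^{a_i}\Lambda_i(u_i+mz)} .
\end{equation}
The series $\Delta Z^W$ is antisymmetric. So the coefficient in $Z^W$ of the
monomial $\bq^a$ is $z^{-\sum\kappa_ia_i}$ times a power series in $u/z$ and
$\lambda/z$ which is symmetric in $u$ and in $\lambda$. In particular it is an
equivariant class on $X$. In cohomology $|x|=|y|=H$ and $|\lambda|=0$. Thus
for semipositive $W$ we can write
\begin{equation}\label{ABC}
 Z^W=A\Bigl(1+\frac{B+CH}{z}\Bigr)+O(z^{-2}),
\end{equation}
where $A-1$, $B$, $C$ are power series in $q=(q_1,\dots,q_\nu)$ over $\QQ$
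with no constant term. If $W$ is balanced, then $B=0$.

\begin{Theorem}\label{mirror}
Let $W$ be semipositive and $Q=q_1\cdots q_\nu$. Then
\[
 Z^W=A\,e^{(B+CH)/z}J^{\cE}(Qe^C,z).
\]
\end{Theorem}

\subsection{Proof of Theorem~\ref{mirror}}
Give each $q_b$ degree $1/\nu$, so that $Q$ has degree one. Let $\vartheta$
multiply each monomial by its degree, and put $D=H+z\vartheta$.

An \emph{edge} is a tuple $(p,i,j,d)$ with $i\in p$, $j\notin p$ and
$d\in\mathbb Z_{>0}$. Let $f$ be the $T$-fixed $d$-fold cover of the line
joining $p$ to $(p\setminus i)\cup j$, marked at the point $s$ over $p$. The
cotangent weight at $s$ is $\zeta=(\lambda_j-\lambda_i)/d$. If $\mathcal L$ is
a line bundle of degree $\delta\ge0$ on the line, with weight $w$ at $p$, then
$H^0(f^*\mathcal L(-s))$ has weights $w+m\zeta$ for $1\le m\le d\delta$.

On the line, $\cS^*$ and $\cQ$ split into equivariant line bundles. Those with
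weights $\lambda_i$ and $-\lambda_j$ at $p$ have degree one, and the others
have degree zero. As $TX=\cS^*\otimes\cQ$, the product of the nonzero weights
of $H^0(f^*TX(-s))$ is
\begin{equation}\label{sigma}
 \sigma=\sideset{}{'}\prod_{\alpha\in p,\ \beta\notin p}\;
 \prod_{m=1}^{d(\delta_{\alpha i}+\delta_{\beta j})}
 (\lambda_\alpha-\lambda_\beta+m\zeta).
\end{equation}
The prime omits the one zero factor, $(\alpha,\beta,m)=(i,j,d)$. Put
$\gamma=\Eu(H^0(f^*\cE(-s)))/(d\sigma)$.

\begin{Definition}
A family $Z=(Z_p)$ of series in $K(z)[\![q]\!]$ with constant term $1$ is
\emph{admissible} if the following hold.
\begin{enumerate}
\item[(a)] $\bigl((D^mZ)(z),Z(-z)\bigr)\in K[z][\![q]\!]$ for all $m\ge0$.
\item[(b)] Every nonzero pole in $z$ has the form
$(\lambda_\beta-\lambda_\alpha)/m$ with $1\le\alpha,\beta\le n$ and
$m\in\mathbb Z_{>0}$. For every edge $(p,i,j,d)$, the terms of degree at most
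$d$ in $Z_p-\gamma Q^d/(z-\zeta)$ are regular at $z=\zeta$.
\end{enumerate}
\end{Definition}

\begin{Lemma}\label{unique}
Two admissible families whose difference is $O(z^{-2})$ at $z=\infty$ are
equal.
\end{Lemma}

\begin{proof}
Otherwise take a monomial of least degree $d>0$ at which they differ, and let
$R_p(z)$ be the difference of its coefficients. By (a),
\[
 \sum_{p'}\omega_{p'}\bigl(F(H_{p'}+dz)R_{p'}(z)+F(H_{p'})R_{p'}(-z)\bigr)
 \in K[z]
\]
for $F(v)=v^m$, and hence for all $F\in K[z][v]$. Fix $p$ and take
\[
 F(v)=\prod_{p'\ne p}(v-H_{p'}-dz)\prod_{p'}(v-H_{p'}).
\]
Only one term survives. It shows that $R_p(z)\prod_{p'}(H_p-H_{p'}+dz)$ is a
polynomial.

A nonzero pole of $R_p$ is therefore equal both to some $(H_{p'}-H_p)/d$ and,
by (b), to some $(\lambda_j-\lambda_i)/m$. In both expressions the
coefficients of the $\lambda_l$ sum to zero, so we may compare coefficients.
This gives $i\in p$, $j\notin p$ and $m=d$. But then the two polar parts agree
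by (b), and there is no pole. Hence $zR_p$ is a polynomial. It vanishes at
infinity, so $R_p=0$ for all $p$, a contradiction.
\end{proof}

\begin{Lemma}\label{Jadm}
The series $Z=A\,e^{(B+CH)/z}J^{\cE}(Qe^C,z)$ is admissible.
\end{Lemma}

\begin{proof}
Consider $J^\cE$ first. By Fact~\ref{S}, the pairing in (a) equals
$(({H*}+zQ\partial_Q)^m1,1)$, which is polynomial in $z$.

For (b), compute $J^\cE_p$ by localization. A nonzero pole is the weight of
$\psi$ on a fixed component. This weight is zero if the marked point lies on a
contracted component, and otherwise it is the $\zeta$ of the cover carrying
the marked point. In degrees at most $d$, therefore, only the map $f$
contributes a pole at the $\zeta$ of $(p,i,j,d)$. This map has $d$
automorphisms. Its tangent weights are those of $H^0(f^*TX)$, less the weights
$0$ and $\zeta$ of the vector fields vanishing at $s$. Their product is
$\Eu(TX)_p\,\sigma/\zeta$. So $f$ contributes
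$Q^d\gamma\zeta/(z(z-\zeta))$, which has the required residue.

Now pass to $Z$. By the chain rule, $D^mZ$ is $e^{(B+CH)/z}$ times a
$K[z][\![q]\!]$-linear combination of the series $(D^lJ^\cE)(Qe^C,z)$. The
exponentials cancel in the pairing, which gives (a). The factors
$Ae^{(B+CH)/z}$ and $e^C$ have constant term $1$ and no nonzero poles, so (b)
is preserved too.
\end{proof}

\begin{Lemma}\label{Zadm}
The series $Z^W$ is admissible.
\end{Lemma}

\begin{proof}
(a) For $b\in\NN^r$, let $\Phi_b$ be the sum of all finite residues in
$u_1,\dots,u_r$ of
\[
 \Bigl(\frac{|u|}{\nu}\Bigr)^m\Delta(u)\Delta(u-bz)\,
 \frac{\prod_{w\in W^+}\prod_{l=0}^{w(b)}(w(u)-lz)}
      {\prod_i\prod_{l=0}^{b_i}\Lambda_i(u_i-lz)} .
\]
The denominator is a product of monic polynomials in the separate variables.
Expanding at infinity shows that $\Phi_b$ is a polynomial in $z$ and
$\lambda$. The poles are simple and lie at $u=\xi+az$, where
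$\Lambda_i(\xi_i)=0$ and $0\le a_i\le b_i$. There, the factors in which $z$
has a positive coefficient are those of the term $a$ of \eqref{Z}. The factors
in which it has a negative coefficient are those of the term $b-a$, with $z$
replaced by $-z$. Writing $M=\Delta Z^W$, we get
\[
 \sum_b\bq^b\Phi_b=\sum_\xi
 \frac{\prod_{w\in W^+}w(\xi)}{\prod_i\Lambda_i'(\xi_i)}\,
 \Bigl(\bigl(|\xi|/\nu+z\vartheta\bigr)^mM(\xi,z)\Bigr)\,M(\xi,-z).
\]
By antisymmetry a summand vanishes if $\xi$ repeats an entry within a block.
If $\nu=2$, the factors $x_i+y_j$ also force the two blocks to use disjoint
sets of indices. So only the orderings $\xi$ of the weights at a fixed point
$p$ remain, and for them $|\xi|/\nu=H_p$. The product of the
$\Lambda_i'(\xi_i)$ over a block is, up to a fixed sign, the squared
Vandermonde determinant times $\Eu(TX)_p$. The factors $x_i+y_j$, if present,
multiply to $\Eu(TX)_p$. Hence
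\begin{equation}\label{measure}
 \frac{\Delta(\xi)^2\prod_{w\in W^+}w(\xi)}{\prod_i\Lambda_i'(\xi_i)}
 =\pm\,\omega_p,
\end{equation}
with a sign independent of $\xi$. Thus $\sum_b\bq^b\Phi_b$ is a nonzero
constant times the pairing in (a).

(b) The possible poles are visible in \eqref{Z}. Fix an edge $(p,i,j,d)$, and
label the variables so that $x_\alpha=\lambda_\alpha$ $(\alpha\in p)$ and
$y_\beta=-\lambda_\beta$ $(\beta\notin p)$.

Let $\nu=1$. A pole at $\zeta$ needs $a_i\ge d$, so in degrees at most $d$ it
occurs only for $a=d\be_i$. Without $q_1^d$ and the factors from $W^+$, this
term is
\[
 G=\frac{(-1)^{(k-1)d}}
 {d!\,z^d\prod_{\alpha\in p\setminus i}\prod_{m=0}^{d-1}(\lambda_i-\lambda_\alpha+mz)
 \prod_{\beta\notin p}\prod_{m=1}^{d}(\lambda_i-\lambda_\beta+mz)} .
\]
We have $\lambda_i-\lambda_j+dz=d(z-\zeta)$ and
\[
 -(\lambda_i-\lambda_\alpha+m\zeta)=\lambda_\alpha-\lambda_j+(d-m)\zeta,
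 \qquad d!\,\zeta^d=\prod_{m=d+1}^{2d}(\lambda_i-\lambda_j+m\zeta).
\]
Comparison with \eqref{sigma} shows that $G$ has leading term
$1/(d\sigma(z-\zeta))$ at $\zeta$.

Let $\nu=2$. The denominator of the term $a$ has one zero at $\zeta$ if
$a_i\ge d$, and one if $a_j\ge d$. The factor $[x_i+y_j]_{a_i+a_j}$ has one if
$a_i+a_j\ge d$. So a pole needs both $a_i\ge d$ and $a_j\ge d$, and in degrees
at most $d$ only $a=d(\be_i+\be_j)$ remains. The $x$-block contributes $G$.
The $y$-block contributes the image of $G$ under $\lambda\mapsto-\lambda$,
$p\mapsto p^c$, $i\leftrightarrow j$, a substitution that fixes $\zeta$ and
$\sigma$. By \eqref{sigma}, the factors from the forms $x_\alpha+y_\beta$ have
leading term $d\sigma(z-\zeta)$. The product of the three again has leading
term $1/(d\sigma(z-\zeta))$.

In both cases $f^*\cE$ is a sum of line bundles indexed by $w\in W$, with
weight $w(u)$ at $s$ and degree $w(a)$. Indeed this holds for the Chern roots,
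and for $\nu=2$ the form $|y|-|x|$ vanishes at both $u$ and $a$. So at
$z=\zeta$ the factors from $W$ multiply to $\Eu(H^0(f^*\cE(-s)))$, and the
residue is $\gamma Q^d$.
\end{proof}

Since $J^\cE=1+O(z^{-2})$, the two sides of Theorem~\ref{mirror} differ by
$O(z^{-2})$ according to \eqref{ABC}. By the three lemmas they agree at every
fixed point, and so they are equal. \qed

\subsection{The 22 families}\label{cases}
Suppose that $W$ is balanced. Set $\lambda=0$ in Theorem~\ref{mirror} and
restrict to $Y$. We find that
\begin{equation}\label{IY}
 I_Y(t,z)=ze^{tH/z}\sum_{a\in\NN^r}\bq^a\,\frac{\Delta(u+az)}{\Delta(u)}\,
 \frac{\prod_{w\in W^+}[w(u)]_{w(a)}}{\prod_i[u_i]_{a_i}^{\,n}}\,\bigg|_Y,
 \qquad q_1=\dots=q_\nu=e^{t/\nu},
\end{equation}
is an $I$-function, with $I_0=A$ and $\tau=t+C$. It remains to name $W$.

\begin{enumerate}
\item[(i)] If $\cE$ involves only $\cS^*$, take $\nu=1$. The list is balanced
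because $c_1(\cE)=nH$. Nos.~5, 10, 15, 17, 24 are of this kind on
$G(n-k,n)\cong X$. This covers all families but Nos.~16, 18, 25, and
\eqref{IY} is then the series used in \cite{IIM}.
\item[(ii)] For No.~16 we have $\wedge^4\cQ\cong\cQ^*(1)$. The exact sequence
$0\to\cQ^*(1)\to\cO(1)^7\to\cS^*(1)\to0$ shows that $\Eu(\cE)$ and all
$\Eu(\cE'_d)$ are the same as for No.~12. Use the list of No.~12.
\item[(iii)] For No.~25 take $\nu=2$ and
\[
 W=\{|x|-x_i\}_{i\le3}\sqcup\{|y|-y_j\}_{j\le4}\sqcup\{|x|,\ |y|\}.
\]
The sum of $W^+$ is $(4+2+1)|x|+(3+3+1)|y|=7|u|$, so $W$ is balanced.
\item[(iv)] For No.~18 take $\nu=2$, and replace the root $x_1+x_2$ of
$\Sym^2\cS^*$ by $|y|$:
\[
 W=\{2x_1,\ |y|,\ 2x_2\}\sqcup\{|y|-y_j\}_{j\le6}.
\]
The sum of $W^+$ is $(6+2)|x|+(2+1+5)|y|=8|u|$, so $W$ is balanced.
\end{enumerate}

This determines an $I$-function for every family. For No.~25, let
$\cE_0=\wedge^2\cS^*\oplus\wedge^3\cQ$ and $J^{\cE_0}=\sum_dJ_dQ^d$. The
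$I$-function chosen in \cite{IIM} is
$\tilde I(Q)=zQ^{H/z}\sum_d[H]_d^2\,J_dQ^d|_Y$, and we recover it as follows.

\begin{Proposition}\label{25}
For No.~$25$ and $Q=e^t$, we have
$I_Y=(1-Q)^{-1}\tilde I\bigl(Q/(1-Q)\bigr)$.
\end{Proposition}

\begin{proof}
The list $W_0=W\setminus\{|x|,|y|\}$ for $\cE_0$ has all $\kappa_i=1$. So
$A=1$, $C=0$, and $B$ is linear. At a fixed point
$\prod_l(v-\lambda_l)=\prod_i(v-x_i)\prod_j(v+y_j)$. By Lagrange
interpolation, the coefficient of $q_1$ in $Z^{W_0}$ is therefore
\[
 \frac{(-1)^{k-1}}{z}\sum_i\prod_{l\ne i}\frac{H+z-x_l}{x_i-x_l}
 =\frac{(-1)^{k-1}}z=\frac1z .
\]
Likewise that of $q_2$ is $(-1)^{n-k-1}/z=-1/z$. Theorem~\ref{mirror} gives
$Z^{W_0}=e^{(q_1-q_2)/z}J^{\cE_0}$. Passing to $W$ multiplies the coefficient
of $q_1^aq_2^b$ by $[H]_a[H]_b$. By the binomial series,
\[
 Z^W=\sum_d[H]_d^2\,J_dQ^d\,\bigl((1-q_1)(1+q_2)\bigr)^{-H/z-d-1}.
\]
Now put $q_1=q_2$.
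\end{proof}

\section{Quantum differential equations via reduction of monomials}\label{qde}

Let $W$ be one of the lists of Subsection~\ref{cases}. Set $\lambda=0$ and
$z=1$, and put
\[
 q_1=\dots=q_\nu=q,\qquad \theta=q\frac d{dq},\qquad h=|u|,\qquad
 \eta=\prod_{w\in W^+}w,\qquad P_i=\prod_{w\in W^+}[w-1]_{w(\be_i)} .
\]
Call a monomial $u^b$ \emph{reduced} if all $b_i<n$. Define a $\QQ[q]$-linear
operator $\rho$ on $\QQ[q][u]$ by $\rho(u^b)=0$ if $u^b$ is reduced, and
otherwise by
\[
 \rho(u^b)=\bq^{\be_i}P_i(u)\,(u+\be_i)^{b-n\be_i},
 \qquad i=\min\{l: b_l\ge n\}.
\]
Since $W$ is balanced, $\deg P_i=n$, so $\rho$ does not raise the degree in
$u$. On polynomials of degree at most $\deg(\eta\Delta)+4$ it is thus $q$
times a finite integer matrix. Let $\oint$ extract the coefficient of
$(u_1\cdots u_r)^{n-1}$, and put
\[
 m_{ij}(q)=\oint h^i\Delta\cdot(1-\rho)^{-1}(h^j\eta\Delta)\ \in\ \QQ(q)
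 \qquad(0\le i\le3,\ 0\le j\le4).
\]

\begin{Theorem}\label{operator}
Up to left multiplication by a function of $q$, the only nonzero operator of
order at most four that annihilates $I_Y$ is the fourth order operator
\begin{equation}\label{PF}
 L=\det\begin{pmatrix}
 0&0&0&m_{03}&m_{04}\\
 0&0&m_{12}&m_{13}&m_{14}\\
 0&m_{21}&m_{22}&m_{23}&m_{24}\\
 m_{30}&m_{31}&m_{32}&m_{33}&m_{34}\\
 1&\theta&\theta^2&\theta^3&\theta^4
 \end{pmatrix},
\end{equation}
where the powers of $\theta$ are written on the right.
\end{Theorem}

\begin{proof}
We have $\theta^jI_Y=q^{\nu H}((\nu H)^j+O(q))$ and $H^4=0$. So $I_Y$,
$\theta I_Y$, $\theta^2I_Y$, $\theta^3I_Y$ are independent, and there is a
unique relation $\sum_{j=0}^4\ell_j\theta^jI_Y=0$ with $\ell_4=1$ and
$\ell_j\in\QQ[\![q]\!]$. We find the $\ell_j$ in three steps.

\smallskip
Step 1. Let $g$ be a symmetric polynomial. Sum the residues of
$\eta\Delta^2g/\prod_i\Lambda_i(u_i)$ using \eqref{measure}, and then let
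$\lambda\to0$. This gives
\begin{equation}\label{int}
 \oint\eta\Delta^2g=c_0\int_Yg
\end{equation}
for a constant $c_0\ne0$. Suppose that $g|_Y=0$. The antisymmetrization of any
polynomial $f$ is $\Delta g'$ with $g'$ symmetric, so
$\oint\eta\Delta gf=\oint\eta\Delta^2gg'=0$. The pairing defined by $\oint$ on
$R=\QQ[u]/(u_1^n,\dots,u_r^n)$ is perfect. Hence $\eta\Delta g=0$ in $R$.

\smallskip
Step 2. For a polynomial $f$, define
\[
 \langle f\rangle=q^h\sum_{a\in\NN^r}\bq^af(u+a)\,
 \frac{\prod_{w\in W^+}[w-1]_{w(a)}}{\prod_i[u_i]_{a_i}^{\,n}}
 \ \in\ q^hR[\![q]\!],
\]
and extend this $\QQ[\![q]\!]$-linearly. Then
\begin{equation}\label{ward}
 \langle hf\rangle=\theta\langle f\rangle,\qquad
 \langle\eta\Delta\rangle=\eta\Delta\,q^hZ^W,\qquad
 \langle u_i^nf\rangle=\bq^{\be_i}\langle P_i\,f(u+\be_i)\rangle
\end{equation}
for $f\in\QQ[u]$. The first identity is clear. The second follows from
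$(w+m)[w-1]_m=w[w]_m$. In the third, the terms with $a_i=0$ vanish in $R$, and
we replace $a$ by $a+\be_i$ in the others. As $q^hZ^W$ restricts to $I_Y$, the
first two identities and Step~1 give
$\sum_j\ell_j\langle h^j\eta\Delta\rangle=0$.

\smallskip
Step 3. Let $\pi$ delete the monomials that are not reduced. The third
identity says that $\langle f\rangle=\langle\pi f\rangle+\langle\rho f\rangle$.
Iterating, we get $\langle f\rangle=\langle\pi(1-\rho)^{-1}f\rangle$. On the
span of the reduced monomials, $q^{-h}\langle\cdot\rangle$ is the identity
modulo $q$, so it is injective. Therefore
\[
 \sum_j\ell_j\,\pi(1-\rho)^{-1}(h^j\eta\Delta)=0,
 \qquad\text{and hence}\qquad \sum_jm_{ij}\ell_j=0\quad(0\le i\le3).
\]
By \eqref{int}, $m_{i,3-i}(0)=c_0\nu^3\int_YH^3\ne0$. In particular
$\deg(\eta\Delta^2)=r(n-1)-3$, so $m_{ij}=0$ for $i+j<3$. Thus $(m_{ij})$ has
rank four, and Cramer's rule gives \eqref{PF}.
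\end{proof}

This completes the proof of the main results. For No.~25,
Proposition~\ref{25} shows that $q^{-2H}I_Y$ is even in $q$. By uniqueness the
$\ell_j$ are then rational in $Q=q^2$, and the substitution in that
proposition turns $L$ into the operator of $\tilde I$.

The matrix $\rho$ is large when $r$ is large. In small cases one can apply
\eqref{ward} by hand.

\begin{Example}
For No.~4 put $c=u_1u_2$. Then $\eta=2h(2h^2+c)$ and
$P_i=(2h+1)(h+1+u_i)\eta$. Write $F\sim F'$ if
$\langle F\Delta\rangle=\langle F'\Delta\rangle$, and put $U=q(2h+1)\eta$.
Applying \eqref{ward} to $u_1^5u_2^m-u_2^5u_1^m$ for $m=0,1,2,3$ gives
\begin{align*}
 h^4-3h^2c+c^2&\sim-U, & h^3c-2hc^2&\sim(h+1)U,\\
 h^2c^2-c^3&\sim(h^2+h+c)U, & hc^3&\sim(h^3+h^2-c)U.
\end{align*}
The operator $\theta$ multiplies a left side by $h$ and a right side by $h+1$.
Combine the four relations with coefficients $(4\theta^3,14\theta^2,24\theta,24)$,
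and then with $(-20\theta,-22,0,0)$:
\begin{align*}
 h^4\eta&\sim2\bigl((2h+1)(17h^2+17h+5)+h(12c-5h^2)\bigr)U,\\
 (12c-5h^2)\eta&\sim-2(h+1)U .
\end{align*}
Apply $2q\,\theta(2\theta+1)$ to the second relation and substitute in the
first. The resulting operator is
\[
 \theta^4-2q(2\theta+1)^2(17\theta^2+17\theta+5)
 +4q^2(\theta+1)^2(2\theta+1)(2\theta+3),
\]
in agreement with \cite[Appendix~A]{IIM}.
\end{Example}

\section{No.~18 and the determinantal nets of conics}\label{nets}

Nothing above uses the variety $N$ of determinantal nets of conics. The
conjectural series $I_N$ of \cite{IIM} is by definition the one that the
abelian/nonabelian correspondence predicts for $Y\subset N$. It is therefore
an $I$-function if the correspondence holds for $N$, as is now known
\cite{Web}. We check that \eqref{PF} also gives its operator, independently of
the correspondence.

Take variables $u_{ij}$ $(1\le i\le3,\ 1\le j\le2)$, subject to the condition
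that $u_{i1}-u_{i2}$ does not depend on $i$. Put $h=\sum u_{ij}$,
$\varphi=u_{11}+u_{22}+u_{31}$, and
\[
 W^+=\{2\varphi,\ h,\ 2h-2\varphi\},\qquad
 \Delta=(u_{12}-u_{11})\prod_{i<i'}(u_{i1}-u_{i'1}).
\]
The abelian quotient attached to $N$ is a smooth projective toric variety with
cohomology $R=\QQ[u]/\mathfrak a$. Here $\mathfrak a$ is generated by the nine
products $g=u_\alpha^3u_\beta^3$, where $\alpha\ne\beta$ are positions in one
row or one column. Let $\oint$ be integration over this variety, and let
symmetry refer to permutations of rows and columns.

The series $I_N$ is \eqref{IY} with $\nu=1$, $n=3$ and $\bq^a=(-q)^{h(a)}$. The
sum runs over the integer matrices $a$ satisfying the same condition as $u$,
with $[w]_{-m}=1/[w-m]_m$ at $z=1$. Terms outside the Mori cone vanish in $R$.

By \cite[Proposition~6.1]{IIM2}, $Y$ is the zero locus in $N$ of a bundle with
Chern roots $W^+$. Martin's formula \cite{Mar} says that $\oint\Delta^2f$ is a
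fixed nonzero multiple of $\int_Nf$ for symmetric $f$. Together these give
\eqref{int}, and hence Step~1.

To a generator $g$ attach the matrix $b$ with $b_\alpha=b_\beta=1$. If $\alpha$
and $\beta$ share a column, put $-1$ at the position $\mu$ in the remaining
row and the other column. All other entries are zero. Put
$P_g=\prod_{w\in W^+}[w-1]_{w(b)}$ in the row case, and multiply this by
$u_\mu^3$ in the column case. The sum of $W^+$ is $3h$, and $h(b)$ is $2$ or
$1$ respectively, so $\deg P_g=6=\deg g$. The shift $a\mapsto a+b$ replaces
the third identity in \eqref{ward} by
\[
 \langle gf\rangle=(-q)^{h(b)}\langle P_g\,f(u+b)\rangle .
\]
Choose a homogeneous basis of $\mathfrak a$ consisting of products $gf$, and
on it set $\rho(gf)=(-q)^{h(b)}P_gf(u+b)$. Set $\rho=0$ on a graded complement
of $\mathfrak a$, which takes the place of the span of the reduced monomials.
Then $\rho$ is divisible by $q$ and does not raise degrees, so Steps~2 and~3
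apply unchanged. We have proved the following.

\begin{Proposition}
With these definitions of $h$, $W^+$, $\Delta$, $\oint$ and $\rho$,
Theorem~\ref{operator} holds for $I_N$.
\end{Proposition}

\end{document}
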